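\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\DD}{\mathcal{D}}

\title{A short proof of global existence for the Euler-Maxwell system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Germain and Masmoudi proved that small solutions of the one-fluid Euler-Maxwell system in three dimensions are global and scatter, under a separation condition on the space-time resonances. We give a short proof of their theorem. Apart from a Sobolev norm, the bootstrap involves only the $L^4$ decay of the solution and its norm in $L^1_tW^{1,\infty}_x$. The resonant set is never computed: we use only that an interaction which can resonate has a convex or concave phase. The proof needs no separation condition, keeps the energy bounded, and allows the weight $\jb{x}$ on the data.
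\end{abstract}

\begin{quote}
\footnotesize\tableofcontents
\end{quote}

\section{Introduction}

\subsection{The Euler-Maxwell equation}

Consider a gas of electrons, with density $1+n$ and velocity $u$, which moves through a uniform background of fixed ions and generates an electromagnetic field $(E,B)$. With the units and the cubic pressure law chosen by Germain and Masmoudi~\cite{GM}, the motion in $\RR^3$ is governed by
\begin{equation*}
(EM)\qquad
\left\{
\begin{array}{l}
\partial_t u+u\cdot\nabla u=-c_s^2(1+n)\nabla n-E-u\times B\\
\partial_t n+\nabla\cdot((1+n)u)=0\\
\partial_t E-\nabla\times B=(1+n)u\\
\partial_t B+\nabla\times E=0,
\end{array}
\right.
\end{equation*}
where $c_s\in(0,1)$ is the speed of sound. As in~\cite{GM}, the data $(u_0,n_0,E_0,B_0)$ are always assumed to satisfy
\begin{equation}\label{constraints}
\nabla\cdot E=-n,\qquad B=\nabla\times u .
\end{equation}
These relations persist. Indeed, $\nabla\cdot E+n$ and $\nabla\cdot B$ do not depend on time. The divergence-free field $W=B-\nabla\times u$ solves the linear transport equation $\partial_tW=\nabla\times(u\times W)$, and so remains zero.

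\subsection{Vicinity of the equilibrium}

Let $P$ and $Q$ be the projections on divergence-free and curl-free fields. Under~\eqref{constraints}, the linearization of $(EM)$ at zero leads to two Klein-Gordon equations with different speeds:
\begin{equation}\label{linear}
(\partial_t^2-c_s^2\Delta+1)(Qu,n,QE)=0,\qquad (\partial_t^2-\Delta+1)(Pu,PE,B)=0 .
\end{equation}

\subsection{The result}

Set $A\overset{def}{=}\jb{D}/|D|$.

\begin{thm}\label{main}
Fix $c_s\in(0,1)$ and $\alpha_0\geq0$. There are $\epsilon_0,N_0>0$ with the following property. If $\epsilon<\epsilon_0$, $N\geq N_0$, and the data satisfy~\eqref{constraints} and
$$
\big\|\jb{x}^{1+\alpha_0}(u_0,An_0,E_0,AB_0)\big\|_{H^N}<\epsilon,
$$
then $(EM)$ has a unique solution in $C(\RR;H^N)$, and
$$
\sup_t\Big[\|(u,An,E,AB)(t)\|_{H^N}+\sqrt{\jb{t}}\,\|(u,An,E,AB)(t)\|_3\Big]\lesssim\epsilon .
$$
Moreover, there is a solution $(u_+,n_+,E_+,B_+)\in C(\RR;H^{N-1})$ of the linearized system, and hence of~\eqref{linear}, such that
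$$
\|(u,n,E,B)(t)-(u_+,n_+,E_+,B_+)(t)\|_{H^{N-1}}\to0\qquad\mbox{as }t\to+\infty .
$$
\end{thm}

\begin{rem}
This statement contains the main theorem of~\cite{GM}. There, $\alpha_0$ is positive, the $H^N$ norm may grow like $\jb{t}^{C_0\epsilon}$, and scattering holds in $H^{N-2}$. The speed $c_s$ is also restricted to the generic values for which resonances are separated, whereas all values are covered here. That $\alpha_0=0$ might be allowed was suggested in~\cite{GM}. The implicit constant in the theorem depends on $N$, but $\epsilon_0$ does not.
\end{rem}

\subsection{Earlier work on Euler-Maxwell and related models}

Without an electric field, arbitrarily small perturbations of a compressible gas at rest can break down (Sideris~\cite{Si}). The electric field turns the acoustic wave equation into a Klein-Gordon equation, for which Klainerman~\cite{Kl} and Shatah~\cite{Sh} proved small data global existence in dimension three. Guo~\cite{Guo} used this effect to construct global irrotational solutions of the Euler-Poisson system.

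With two speeds, there are no common Lorentz boosts, and the normal form is singular. Germain~\cite{G} treated semilinear systems of this kind by the method of space-time resonances~\cite{GMS3,GNT}, assuming that no frequency produced by a resonance feeds a resonance. The proof in~\cite{GM} builds on~\cite{G} and propagates different bounds for different frequencies. The resulting decay is not integrable, so resonances must be examined a second time within the energy estimate.

Ionescu and Pausader~\cite{IP} removed the separation condition, and obtained integrable decay and bounded energy. These features of Theorem~\ref{main} are therefore not new. Their proof decomposes the profile dyadically in space and in frequency, and propagates a norm with a strong and a weak component, the latter designed for the resonant spheres. The approach was developed further in~\cite{GIP,IL,DIP}; see~\cite{Y} for a recent application. Deng~\cite{D} combined it with rotation vector fields to treat arbitrary speeds and masses. We aim neither at that generality nor at the pointwise decay rate of~\cite{IP}.

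\subsection{The method}

Ignore derivatives for a moment, and suppose that the solution $U$ satisfies $\|U\|_4\lesssim t^{-3/4}$. The nonlinearity is then $O(t^{-3/2})$ in $L^2$. It follows, with no use of oscillations, that the part of the profile outside a ball of radius $\ell$ is $O(\ell^{-1/2})$ in $L^2$. We take $\ell$ slightly larger than $\sqrt t$, and call the outer part the \emph{tail} and the inner part the \emph{core}.

The product of a tail with $U$ is $O(\ell^{-1/2}t^{-3/4})$ in $L^{4/3}$. This is integrable in time, so linear estimates suffice for it. The interaction of two cores is an oscillatory integral over $\RR^6$ with a nearly smooth amplitude. It can be space-time resonant only if the three waves oscillate in time with the same sign. In that case the phase is a sum of three convex, or three concave, functions, and stationary phase applies. We recover in this way the $L^4$ decay, and obtain a bound in $L^1_tW^{1,\infty}_x$, which is what the classical energy estimate requires.

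Several ingredients come from elsewhere. The normal form is Shatah's~\cite{Sh}, and the distinction between time and space resonances is from~\cite{GMS3,GNT}. A weighted norm growing like $\sqrt t$ appears in~\cite{G,GM}. Spatial localization of profiles and nondegeneracy of resonances are central in~\cite{IP}. Lemma~\ref{signs} is an elementary statement about phases studied in much more detail in those papers. Stationary phase in both frequency variables of a quadratic Duhamel term was used in~\cite{GMS2,BG}, and the good behaviour of same-sign products is familiar from the Schr\"odinger equation with nonlinearity $u^2$~\cite{HN}. In Lemma~\ref{core} we test against wave packets, in the spirit of Ifrim and Tataru~\cite{IT}. Lemma~\ref{lin} is a Strichartz estimate for $L^p$ data, of the kind studied by Kato~\cite{K2}. What appears to be new is that one splitting into core and tail, together with convexity, closes the argument in unweighted Lebesgue and Sobolev norms.

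\section{Notations}\label{notations}

\begin{itemize}
\item We write $\jb{\xi}_k=\sqrt{1+k^2|\xi|^2}$ and $\jb{\xi}=\jb{\xi}_1$.
\item The Fourier transform is $\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$, and $m(D)$ is the multiplier with symbol $m$. We call $m(D)$ a Mikhlin multiplier if $|\partial^\alpha m(\xi)|\lesssim|\xi|^{-|\alpha|}$ for all $\alpha$. It is then bounded on $L^r$ for $1<r<\infty$.
\item The $L^r$ norm is $\|\cdot\|_r$. We set $\|f\|_{W^{k,r}}=\|\jb{D}^kf\|_r$ for $1<r<\infty$, $H^k=W^{k,2}$, and $\|f\|_{W^{1,\infty}}=\|f\|_\infty+\|\nabla f\|_\infty$.
\item We translate time so that \emph{the data are given at $t=1$}. Since $(EM)$ is invariant under $(u,n,E,B)(t)\mapsto(-u,n,E,-B)(-t)$, it is enough to consider $t\geq1$.
\item A small number $\delta>0$ determines two scales and two exponents:
$$
R=R(t)=t^{\delta^2},\qquad \ell=\ell(t)=t^{\frac12+\delta},\qquad \frac1q=\frac14+\delta^2,\qquad \frac1p=\frac12+\frac1q .
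$$
Thus $\sqrt t\leq\ell\leq t$, $3<q<4$ and $1<p<4/3$.
\item In an expression $R^C$, the exponent $C$ is an absolute constant, independent of $\delta$, which may change from line to line. Only finitely many such exponents occur. We fix $\delta\leq1/256$ so small that $R^C\leq t^{\delta/4}$ for all of them, and then fix an integer $N_0\geq6+2\delta^{-2}$.
\item Constants implicit in $\lesssim$ may depend on $c_s$, $\alpha_0$, $\delta$, and the orders of the derivatives involved. They never depend on time or on $\epsilon$.
\end{itemize}

\section{A formulation for energy estimates}\label{sym}

In the unknown $U\overset{def}{=}(u,c_sn,E,B)$, the system reads $\partial_tU=LU+\NN(U,U)$, where
\begin{align*}
LU&=\big(-c_s^2\nabla n-E,\ -c_s\nabla\cdot u,\ \nabla\times B+u,\ -\nabla\times E\big),\\
\NN(U,U)&=\big(-u\cdot\nabla u-c_s^2n\nabla n-u\times B,\ -c_s\nabla\cdot(nu),\ nu,\ 0\big).
\end{align*}
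The operator $L$ is skew-adjoint. The nonlinearity comes from a bilinear map
$$
\NN(V,W)=S_0(V)W+\sum_{j=1}^3S_j(V)\partial_jW,
$$
where the matrices $S_j(V)$ are linear in $V$ with real coefficients, and $S_1,S_2,S_3$ are symmetric. We often write $\NN$ for $\NN(U,U)$.

The system is thus symmetric hyperbolic, and the classical local theory applies (\cite{K1}, \cite[Chapter~16]{T}). For $U_0\in H^N$ with $N>5/2$, there is a unique maximal solution in $C([1,T^*);H^N)\cap C^1([1,T^*);H^{N-1})$, and $T^*=\infty$ if its $H^N$ norm stays bounded.

The operator $A$ can be disposed of at once. By~\eqref{constraints},
$$
An=\frac{|D|}{\jb D}n-\frac{\nabla\cdot E}{|D|\jb D},\qquad AB=\frac{|D|}{\jb D}B+\frac{\nabla\times u}{|D|\jb D}.
$$
Only Mikhlin multipliers appear, so
\begin{equation}\label{A}
\|(u,An,E,AB)\|_{W^{k,r}}\lesssim\|U\|_{W^{k,r}}\qquad(1<r<\infty).
\end{equation}
In the other direction, the symbol of $A^{-1}$ is bounded and Lipschitz, so $A^{-1}$ and $[x,A^{-1}]$ are bounded on every $H^k$. The hypothesis of Theorem~\ref{main} therefore gives $\|U_0\|_{H^N}\lesssim\epsilon$ and, with a constant independent of $N$,
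\begin{equation}\label{data}
\|U_0\|_{H^{N_0}}+\|\jb xU_0\|_{H^5}+\|U_0\|_{W^{5,p}}\lesssim\epsilon .
\end{equation}
The third norm is controlled by the second because $\jb x^{-1}\in L^q$.

\section{A formulation for decay estimates}

\subsection{Duhamel's formula}

The projections $\pi_{c_s}U=(Qu,c_sn,QE,0)$ and $\pi_1U=(Pu,0,PE,B)$ commute with $L$. If $U$ satisfies~\eqref{constraints}, a direct computation gives $L^2\pi_kU=-\jb D_k^2\pi_kU$, which is the content of~\eqref{linear}. For each of the four indices $\sigma=(\pm,k)$ with $k\in\{c_s,1\}$, set
$$
\Lambda_\sigma(\xi)\overset{def}{=}\pm\jb\xi_k,\qquad \Pi_\sigma\overset{def}{=}\frac12\Big(1+\frac{L}{i\Lambda_\sigma(D)}\Big)\pi_k .
$$
We also write $\Lambda_\sigma$ for $\Lambda_\sigma(D)$. The $\Pi_\sigma$ are Mikhlin multipliers, their sum is the identity, and $\Pi_\sigma LU=i\Lambda_\sigma\Pi_\sigma U$ under~\eqref{constraints}. Define the waves and their profiles by
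$$
U_\sigma\overset{def}{=}\Pi_\sigma U,\qquad f_\sigma\overset{def}{=}e^{-it\Lambda_\sigma}U_\sigma .
$$
Then $(\partial_t-i\Lambda_\sigma)U_\sigma=\Pi_\sigma\NN$, that is,
\begin{equation}\label{duhamel}
U_\sigma(t)=\Pi_\sigma e^{i(t-1)\Lambda_\sigma}U_0+\DD_\sigma\NN(t),\qquad
\DD_\sigma F(t)\overset{def}{=}\Pi_\sigma\int_1^te^{i(t-s)\Lambda_\sigma}F(s)\,ds .
\end{equation}

To insert a symbol $m$ in the nonlinearity, let $\mathsf n(\zeta)[v,w]=S_0(v)w+i\sum_j\zeta_jS_j(v)w$ and
$$
T_m(V,W)(x)\overset{def}{=}\frac1{(2\pi)^6}\iint e^{ix\cdot\xi}\,m(\xi,\eta)\,\mathsf n(\xi-\eta)\big[\widehat V(\eta),\widehat W(\xi-\eta)\big]\,d\eta\,d\xi .
$$
Thus $T_1(V,W)=\NN(V,W)$.

\subsection{The signs of a resonant interaction}

The interaction of $U_\mu$ and $U_\nu$ in the equation for $U_\sigma$ has the phase
$$
\phi(\xi,\eta)\overset{def}{=}\Lambda_\mu(\eta)+\Lambda_\nu(\xi-\eta)-\Lambda_\sigma(\xi).
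$$
In the rest of this section, $R\geq1$ is arbitrary. Let
$$
\Omega_R=\{(\xi,\eta):|\eta|\leq4R,\ |\xi-\eta|\leq4R\},\qquad
\mathcal T_R=\Big\{(\xi,\eta)\in\Omega_R:|\phi|\leq\frac1{20R}\Big\}.
$$
The next lemma is all that we need to know about resonances.

\begin{lem}\label{signs}
If $\Lambda_\sigma,\Lambda_\mu,\Lambda_\nu$ do not all have the same sign, then $|\nabla_\eta\phi|\gtrsim R^{-3}$ on $\mathcal T_R$.
\end{lem}

\begin{proof}
Let $(\xi,\eta)\in\mathcal T_R$ and $\zeta=\xi-\eta$. Reversing all signs if necessary, assume $\Lambda_\sigma>0$. The other two signs cannot both be negative, for then $|\phi|\geq3$. After exchanging the two inputs if necessary,
$$
\phi=\jb\eta_j-\jb\zeta_k-\jb\xi_l\qquad\mbox{with }j,k,l\in\{c_s,1\}.
$$
If $j=c_s$, then $\jb\eta_j\leq\jb\zeta_k+c_s|\xi|$. Since $|\xi|\leq8R$, this gives
$$
-\phi\geq\jb\xi_{c_s}-c_s|\xi|=\frac1{\jb\xi_{c_s}+c_s|\xi|}\geq\frac1{17R},
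$$
which is excluded. So $j=1$. Moreover $\jb\eta\geq\jb\zeta_k+\frac12$, because $\jb\xi_l\geq1$ and $|\phi|\leq\frac12$. From the identity $|\nabla\jb\zeta_k|^2=k^2(1-\jb\zeta_k^{-2})$ we get
$$
|\nabla\jb\eta|^2-|\nabla\jb\zeta_k|^2\geq\jb\zeta_k^{-2}-\jb\eta^{-2}\gtrsim R^{-3}.
$$
Both gradients have length at most $1$, so $|\nabla_\eta\phi|\geq|\nabla\jb\eta|-|\nabla\jb\zeta_k|\gtrsim R^{-3}$.
\end{proof}

\subsection{A bilinear dispersive estimate}

All derivatives of $\jb\xi_k$ of order at least one are bounded, and
\begin{equation}\label{hessian}
\nabla^2\jb\xi_k\geq k^2\jb\xi_k^{-3}\gtrsim R^{-3}\qquad\mbox{for }|\xi|\leq8R .
\end{equation}
Convexity will be used in the following way. Let $\Psi$ be smooth, with $\nabla^2\Psi\geq\lambda>0$ on a convex set $K\subset\RR^d$, or with $\nabla^2\Psi\leq-\lambda$ on $K$. Then $\nabla\Psi$ is injective on $K$, with Jacobian at least $\lambda^d$ in absolute value. Hence
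\begin{equation}\label{convex}
\int_K\jb{\nabla\Psi}^{-d-1}\lesssim\lambda^{-d}.
\end{equation}

\begin{lem}\label{bilinear}
Let $1\leq s\leq t$, $x\in\RR^3$, and, for any $\sigma,\mu,\nu$,
$$
\Phi(\xi,\eta)=x\cdot\xi+(t-s)\Lambda_\sigma(\xi)+s\Lambda_\mu(\eta)+s\Lambda_\nu(\xi-\eta).
$$
If $a$ is smooth and supported in $\mathcal T_R$, then
$$
\Big|\iint e^{i\Phi}a\,d\xi\,d\eta\Big|\lesssim\frac{R^C}{(ts)^{3/2}}\sum_{|\alpha|\leq10}s^{-|\alpha|/2}\|\partial^\alpha a\|_\infty .
$$
\end{lem}

\begin{proof}
Use the variables $z=(z_1,z_2)=(\sqrt t\,\xi,\sqrt s\,\eta)$, so that $d\xi\,d\eta=(ts)^{-3/2}dz$. Since $1\leq s\leq t$, the $z$-derivatives of $\Phi$ of order at least two are uniformly bounded. The $z$-derivatives of $a$ of order at most ten are bounded by the sum in the statement. The operator $\jb{\nabla_z\Phi}^{-2}(1-i\nabla_z\Phi\cdot\nabla_z)$ leaves $e^{i\Phi}$ unchanged, and its coefficients are $O(\jb{\nabla_z\Phi}^{-1})$ together with all their derivatives. After ten integrations by parts, it remains to prove that
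$$
J\overset{def}{=}\int_{\mathcal T_R}\jb{\nabla_z\Phi}^{-10}\,dz\lesssim R^C .
$$

Suppose first that the three signs agree, and say they are positive. By~\eqref{hessian}, on the convex set $\Omega_R$ the second derivative of $\Phi$ in a direction $(\xi',\eta')$ is
$$
\gtrsim R^{-3}\big[(t-s)|\xi'|^2+s|\eta'|^2+s|\xi'-\eta'|^2\big]\geq\tfrac14R^{-3}\big[t|\xi'|^2+s|\eta'|^2\big].
$$
This says that $\nabla_z^2\Phi\gtrsim R^{-3}$, and~\eqref{convex} gives $J\lesssim R^{18}$.

Suppose next that the signs do not agree, and write $\Phi=x\cdot\xi+t\Lambda_\sigma(\xi)+s\phi$. Lemma~\ref{signs} gives $|\nabla_{z_2}\Phi|\gtrsim R^{-3}\sqrt s$ on $\mathcal T_R$. Use this for six of the ten factors in $J$. Since $z_2$ ranges over a set of volume $O(R^3s^{3/2})$,
$$
J\lesssim R^Cs^{-3/2}\sup_{z_2}\int_{|z_1|\leq8R\sqrt t}\jb{\nabla_{z_1}\Phi}^{-4}\,dz_1 .
$$
Now $\nabla_{z_1}^2\Phi=\nabla^2\Lambda_\sigma(\xi)+O(s/t)$. If $t/s$ exceeds a large constant times $R^3$, the last integral is $O(R^9)$ by~\eqref{hessian} and~\eqref{convex}. Otherwise it is at most the volume of its domain, which is $O(R^Cs^{3/2})$.
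\end{proof}

\section{Linear and bilinear cutoffs}

From now on, $R$ and $\ell$ are the functions of time defined in Section~\ref{notations}.

\subsection{Cutoffs in frequency: the operator $Z$ and the symbols $m_1$, $m_2$}

Fix an even function $\theta\in C_0^\infty((-2,2))$ equal to $1$ on $[-1,1]$, and write $\theta(\xi)=\theta(|\xi|)$ for $\xi\in\RR^3$. Set $Z\overset{def}{=}\theta(D/R)$ and, for each triple $\sigma,\mu,\nu$,
$$
m_1\overset{def}{=}\theta\Big(\frac\eta R\Big)\theta\Big(\frac{\xi-\eta}R\Big)\frac{1-\theta(40R\phi)}{i\phi},\qquad
m_2\overset{def}{=}\theta\Big(\frac\eta{2R}\Big)\theta\Big(\frac{\xi-\eta}{2R}\Big)\theta(40R\phi).
$$
The symbol $m_2$ is supported in $\mathcal T_R$, and
\begin{equation}\label{split}
\NN(ZU_\mu,ZU_\nu)=T_{i\phi m_1}(U_\mu,U_\nu)+T_{m_2}(ZU_\mu,ZU_\nu).
\end{equation}
The derivatives of $\phi$ are bounded, and $t\partial_tR=\delta^2R$. Hence each of the symbols $m=m_1$, $t\partial_tm_1$, $m_2$ satisfies
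\begin{equation}\label{symbol}
\operatorname{Supp}m\subset\Omega_R,\qquad|\partial^\alpha m|\lesssim R^{|\alpha|+1}.
\end{equation}
By Lemma~\ref{holder}, the corresponding operators $T_m$ obey H\"older's inequality up to a factor $R^C$.

\subsection{Cutoff in space: the core of a wave}

Fix a function $\chi$ with $\widehat\chi\in C_0^\infty(\RR^3)$ and $\chi(0)=1$. The core of $U_\sigma$ is
$$
V_\sigma\overset{def}{=}e^{it\Lambda_\sigma}g_\sigma,\qquad\mbox{where}\quad g_\sigma\overset{def}{=}\chi(x/\ell)\,Zf_\sigma .
$$
The tail is $ZU_\sigma-V_\sigma$. The following lemma is a linear statement at a fixed time.

\begin{lem}\label{core}
Let $\Lambda$ be one of the $\Lambda_\sigma$, let $v\in L^2$, and put $g=\chi(x/\ell)Ze^{-it\Lambda}v$. Then
\begin{itemize}
\item[(i)] $\|e^{it\Lambda}g\|_r\lesssim R^C\|v\|_r$ for $2\leq r\leq\infty$;
\item[(ii)] $\|\partial^\alpha\widehat g\|_\infty\lesssim\ell^{|\alpha|+9/4}\|v\|_4$ for every $\alpha$.
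\end{itemize}
\end{lem}

\begin{proof}
Both bounds rest on the fact that a wave packet of width $\ell\geq\sqrt t$ does not spread before time $t$. Expanding $\chi$ as a Fourier integral, we find
$$
e^{it\Lambda}\big[\chi(x/\ell)e^{ix\cdot\xi}\big]=e^{ix\cdot\xi+it\Lambda(\xi)}\,w(x,\xi),\qquad
w(x,\xi)=\frac1{(2\pi)^3}\int e^{iy\cdot\omega}e^{ib(\xi,\omega)}\widehat\chi(\omega)\,d\omega,
$$
where
$$
y=\frac{x+t\nabla\Lambda(\xi)}\ell,\qquad b(\xi,\omega)=t\Big[\Lambda\Big(\xi+\frac\omega\ell\Big)-\Lambda(\xi)-\nabla\Lambda(\xi)\cdot\frac\omega\ell\Big].
$$
By Taylor's formula and $t\leq\ell^2$, the function $b$ and all its derivatives are bounded for $\omega$ in the support of $\widehat\chi$. So the integral is a Schwartz function of $y$, uniformly in $\xi$, and the same holds for its $\xi$-derivatives at fixed $y$. The $\xi$-derivatives of $y$ are $O(t/\ell)$, and $t/\ell\geq1$. Therefore
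\begin{equation}\label{packet}
|\partial_\xi^\alpha w(x,\xi)|\lesssim(t/\ell)^{|\alpha|}\jb y^{-4}.
\end{equation}

\medskip\noindent\underline{Proof of (i).}
The case $r=2$ is clear, so by interpolation it suffices to treat $r=\infty$. Fix $x$ and let $h(\xi)=w(x,\xi)\theta(\xi/R)$. Superposing wave packets,
$$
e^{it\Lambda}g(x)=\frac1{(2\pi)^3}\int e^{ix\cdot\xi}h(\xi)\widehat v(\xi)\,d\xi,\qquad\mbox{so}\qquad|e^{it\Lambda}g(x)|\lesssim\|\widehat h\|_1\|v\|_\infty .
$$
Applying~\eqref{convex} to $\Psi(\xi)=(x\cdot\xi+t\Lambda(\xi))/\ell$ gives $\int_{|\xi|\leq2R}\jb y^{-4}d\xi\lesssim R^9(\ell/t)^3$. With~\eqref{packet}, this yields $\|\nabla^jh\|_2\lesssim R^C(t/\ell)^{j-3/2}$ for $j=0,2$. By the Cauchy-Schwarz inequality inside and outside the ball of radius $t/\ell$,
$$
\|\widehat h\|_1\lesssim(t/\ell)^{3/2}\|h\|_2+(t/\ell)^{-1/2}\|\nabla^2h\|_2\lesssim R^C .
$$

\medskip\noindent\underline{Proof of (ii).}
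Let $\chi_\alpha(x)=(ix)^\alpha\overline{\chi(x)}$. Since $e^{it\Lambda}$ is unitary,
$$
\partial^\alpha\widehat g(\xi)=\ell^{|\alpha|}\int Zv\ \overline{e^{it\Lambda}\big[\chi_\alpha(x/\ell)e^{ix\cdot\xi}\big]}\,dx .
$$
The bound~\eqref{packet} also holds with $\chi_\alpha$ in place of $\chi$. The second factor is thus $O(\ell^{9/4})$ in $L^{4/3}$, and H\"older's inequality concludes the proof.
\end{proof}

\section{The a priori estimates and plan of the proof}

Let $U$ be a solution on $[1,T]$ whose data satisfy~\eqref{constraints} and~\eqref{data}. Define
$$
\|U\|_Y\overset{def}{=}\sup_{1\leq t\leq T}t^{3/4}\|U(t)\|_4+\int_1^T\|U(t)\|_{W^{1,\infty}}\,dt,\qquad
\|U\|_X\overset{def}{=}\sup_{1\leq t\leq T}\|U(t)\|_{H^{N_0}}+\|U\|_Y .
$$

\begin{prop}\label{apriori}
Assume that $\|U\|_X\leq\epsilon_1$, where $\epsilon\leq\epsilon_1\leq1$. Then, on $[1,T]$ and with constants independent of $T$,
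\begin{align}
\|U\|_Y&\lesssim\epsilon+\epsilon_1^2&&\mbox{(decay)},\label{decay}\\
\|ZU_\sigma-V_\sigma\|_2&\lesssim\epsilon_1R\,\ell^{-1/2}&&\mbox{(localization)},\label{localization}\\
\|U(t)\|_{H^N}&\lesssim\|U_0\|_{H^N}&&\mbox{(energy)}.\label{energy}
\end{align}
The last bound holds for every $N\geq N_0$ such that $U\in C([1,T];H^N)$.
\end{prop}

These three estimates are proved in Sections~\ref{secdecay}, \ref{secloc} and~\ref{secenergy}. The proof of~\eqref{decay} uses~\eqref{localization}, whose proof relies only on the assumption of the proposition. Theorem~\ref{main} is deduced in Section~\ref{secscat}.

We first record some direct consequences of the assumption. Since $\Pi_\sigma$ is a Mikhlin multiplier, interpolation between $L^2$ and $L^4$ gives
\begin{equation}\label{basic}
\|U_\sigma\|_2\lesssim\epsilon_1,\qquad\|U_\sigma\|_4\lesssim\epsilon_1t^{-3/4},\qquad\|U_\sigma\|_q\lesssim\epsilon_1R^3t^{-3/4}.
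\end{equation}
Lemma~\ref{core} then gives
\begin{equation}\label{basiccore}
\|V_\sigma\|_4+\|V_\sigma\|_q\lesssim\epsilon_1R^Ct^{-3/4},\qquad\|\partial^\alpha\widehat g_\sigma\|_\infty\lesssim\epsilon_1\ell^{|\alpha|+9/4}\,t^{-3/4}.
\end{equation}
By the choice of $N_0$,
\begin{equation}\label{high}
\|(1-Z)U\|_{H^6}\lesssim\epsilon_1R^{6-N_0}\leq\epsilon_1t^{-2}.
\end{equation}
Combining this with Bernstein's inequality for $ZU$, we obtain
\begin{equation}\label{NL2}
\|U\|_{W^{1,4}}\lesssim\epsilon_1Rt^{-3/4},\qquad\|\NN\|_2\lesssim\|U\|_4\|U\|_{W^{1,4}}\lesssim\epsilon_1^2Rt^{-3/2}.
\end{equation}

\section{Decay estimates}\label{secdecay}

We prove~\eqref{decay}. Fix $\sigma$. By Lemma~\ref{lin},
\begin{equation}\label{linY}
\|\Pi_\sigma e^{i(t-1)\Lambda_\sigma}F\|_Y\lesssim\|F\|_{W^{5,p}},\qquad
\|\DD_\sigma F\|_Y\lesssim\sup_tt^{1+\delta/4}\|F(t)\|_{W^{5,p}}.
\end{equation}
In view of~\eqref{data}, the linear term in~\eqref{duhamel} is $O(\epsilon)$ in $Y$. It remains to show that $\|\DD_\sigma\NN\|_Y\lesssim\epsilon_1^2$. Using~\eqref{split}, write
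\begin{subequations}
\begin{align}
\NN={}&\NN((1-Z)U,U)+\NN(ZU,(1-Z)U)\label{t1}\\
&+\sum_{\mu,\nu}T_{i\phi m_1}(U_\mu,U_\nu)\label{t2}\\
&+\sum_{\mu,\nu}\big[T_{m_2}(ZU_\mu-V_\mu,ZU_\nu)+T_{m_2}(V_\mu,ZU_\nu-V_\nu)\big]\label{t3}\\
&+\sum_{\mu,\nu}T_{m_2}(V_\mu,V_\nu).\label{t4}
\end{align}
\end{subequations}

\subsection{The high frequency term~\eqref{t1}}

By the Leibniz rule, H\"older's inequality, the embedding $H^1\subset L^q$ and~\eqref{high},
$$
\|\eqref{t1}\|_{W^{5,p}}\lesssim\|(1-Z)U\|_{H^6}\|U\|_{H^7}\lesssim\epsilon_1^2t^{-2}.
$$
So~\eqref{linY} applies.

\subsection{The term away from time resonances~\eqref{t2}}

Fix $\mu,\nu$ and let $H=T_{m_1}(U_\mu,U_\nu)$. The equations for $U_\mu$ and $U_\nu$ give
$$
(\partial_t-i\Lambda_\sigma)H=T_{i\phi m_1}(U_\mu,U_\nu)+F,
$$
where
$$
F=T_{\partial_tm_1}(U_\mu,U_\nu)+T_{m_1}(\Pi_\mu\NN,U_\nu)+T_{m_1}(U_\mu,\Pi_\nu\NN).
$$
Therefore
$$
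\DD_\sigma T_{i\phi m_1}(U_\mu,U_\nu)=\Pi_\sigma H(t)-\Pi_\sigma e^{i(t-1)\Lambda_\sigma}H(1)-\DD_\sigma F .
$$
Apply Lemma~\ref{holder} with the exponents $(4,4)$ for $H(t)$, and with $(2,q)$ or $(q,2)$ for $H(1)$ and $F$. By~\eqref{basic} and~\eqref{NL2},
$$
\|H(t)\|_{H^5}\lesssim\epsilon_1^2R^Ct^{-3/2},\qquad\|H(1)\|_{W^{5,p}}\lesssim\epsilon_1^2,\qquad\|F(t)\|_{W^{5,p}}\lesssim\epsilon_1^2R^Ct^{-7/4}.
$$
The first bound and the embedding $H^5\subset L^4\cap W^{1,\infty}$ give $\|\Pi_\sigma H\|_Y\lesssim\epsilon_1^2$. The other two terms are covered by~\eqref{linY}.

\subsection{The term containing a tail~\eqref{t3}}

Use Lemma~\ref{holder} with the tail in $L^2$ and the other factor in $L^q$. By~\eqref{localization}, \eqref{basic} and~\eqref{basiccore},
$$
\|\eqref{t3}\|_{W^{5,p}}\lesssim\epsilon_1^2R^C\ell^{-1/2}t^{-3/4}=\epsilon_1^2R^Ct^{-1-\delta/2}\leq\epsilon_1^2t^{-1-\delta/4}.
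$$
Again~\eqref{linY} applies.

\subsection{The interaction of two cores~\eqref{t4}}

Fix $\mu,\nu$. For $1\leq s\leq t\leq T$ let
$$
G(t,s)=e^{i(t-s)\Lambda_\sigma}\big[T_{m_2}(V_\mu,V_\nu)(s)\big],
$$
so that the term to be estimated is $\int_1^t\Pi_\sigma G(t,s)\,ds$. In this subsection $R$ and $\ell$ are evaluated at time $s$. Lemma~\ref{holder} and~\eqref{basiccore} give
\begin{equation}\label{G2}
\|G(t,s)\|_2\lesssim R^C\|V_\mu\|_4\|V_\nu\|_4\lesssim\epsilon_1^2s^{-3/2+\delta}.
\end{equation}
On the other hand, the value of $G(t,s)$ at $x$ is the integral of Lemma~\ref{bilinear}, with amplitude
$$
a(\xi,\eta)=(2\pi)^{-6}\,m_2(\xi,\eta)\,\mathsf n(\xi-\eta)\big[\widehat g_\mu(s,\eta),\widehat g_\nu(s,\xi-\eta)\big].
$$
By~\eqref{symbol} and~\eqref{basiccore}, for $|\alpha|\leq10$,
$$
s^{-|\alpha|/2}\|\partial^\alpha a\|_\infty\lesssim R^C\Big(\frac\ell{\sqrt s}\Big)^{10}\big(\epsilon_1\ell^{9/4}s^{-3/4}\big)^2=\epsilon_1^2R^Cs^{\frac34+\frac{29}2\delta}.
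$$
Lemma~\ref{bilinear} thus gives
\begin{equation}\label{Ginf}
\|G(t,s)\|_\infty\lesssim\epsilon_1^2t^{-3/2}s^{-3/4+15\delta}.
\end{equation}
We now interpolate between~\eqref{G2} and~\eqref{Ginf}. The operator $\Pi_\sigma$ is bounded on $L^4$ and $L^{12}$, and Bernstein's inequality applies because $\widehat G$ is supported in $|\xi|\leq8R$. Since $16\delta\leq1/16$,
\begin{align*}
\|\Pi_\sigma G\|_4&\lesssim\|G\|_2^{1/2}\|G\|_\infty^{1/2}\lesssim\epsilon_1^2t^{-3/4}s^{-9/8+16\delta}\leq\epsilon_1^2t^{-3/4}s^{-17/16},\\
\|\Pi_\sigma G\|_{W^{1,\infty}}&\lesssim R^2\|G\|_2^{1/6}\|G\|_\infty^{5/6}\lesssim\epsilon_1^2t^{-5/4}s^{-7/8+16\delta}\leq\epsilon_1^2t^{-5/4}s^{-13/16}.
\end{align*}
Integration over $1\leq s\leq t$ gives $O(\epsilon_1^2t^{-3/4})$ in $L^4$ and $O(\epsilon_1^2t^{-17/16})$ in $W^{1,\infty}$. The latter is integrable in $t$, which completes the proof of~\eqref{decay}.

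\section{Localization estimates}\label{secloc}

We prove~\eqref{localization}. Let $M(t)=\sum_\sigma\|\jb xf_\sigma(t)\|_2$. Differentiating in Fourier space, and using Hardy's inequality $\||\xi|^{-1}\widehat F\|_2\lesssim\|xF\|_2$ when the derivative falls on the symbol of $\Pi_\sigma$, we get
\begin{equation}\label{hardy}
\|\jb xe^{-it\Lambda_\sigma}\Pi_\sigma F\|_2\lesssim\|xF\|_2+t\|F\|_2 .
\end{equation}
In particular $M(1)\lesssim\epsilon$.

The function $M$ is bounded on $[1,T]$. Indeed, for the weights $w_j=\min(\jb x,j)$, the equation gives $\frac d{dt}\|w_jU\|_2^2\lesssim(1+\|U\|_{W^{1,\infty}})\|w_jU\|_2^2$ uniformly in $j$. So $\jb xU$ is bounded in $L^2$ on $[1,T]$, and~\eqref{hardy} applies with $F=U$.

To get a quantitative bound, combine the pointwise inequality $|x\NN|\lesssim|xU|\,(|U|+|\nabla U|)$ with the identity
$$
xU=\sum_\sigma\big[e^{it\Lambda_\sigma}(xf_\sigma)-t\,(\nabla\Lambda_\sigma)(D)U_\sigma\big].
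$$
Since $(\nabla\Lambda_\sigma)(D)$ is a Mikhlin multiplier, this gives
$$
\|x\NN\|_2\lesssim M\|U\|_{W^{1,\infty}}+t\|U\|_4\|U\|_{W^{1,4}}.
$$
Recall that $\partial_tf_\sigma=e^{-it\Lambda_\sigma}\Pi_\sigma\NN$. By~\eqref{hardy} and~\eqref{NL2},
$$
M(t)\lesssim\epsilon+\epsilon_1^2R\sqrt t+\int_1^t\|U(s)\|_{W^{1,\infty}}M(s)\,ds .
$$
As $\int_1^T\|U\|_{W^{1,\infty}}\leq1$, Gronwall's lemma yields $M(t)\lesssim\epsilon_1R\sqrt t$.

Finally, fix $t$, and with it $R$, $Z$ and $\ell$. We compare the profile at time $t$ with the profile at the earlier time $\ell\in[1,t]$. Since $|1-\chi(x/\ell)|\lesssim\min(1,|x|/\ell)$,
\begin{align*}
\|ZU_\sigma-V_\sigma\|_2=\|(1-\chi(x/\ell))Zf_\sigma(t)\|_2
&\lesssim\ell^{-1}\|xZf_\sigma(\ell)\|_2+\|f_\sigma(t)-f_\sigma(\ell)\|_2\\
&\lesssim\ell^{-1}M(\ell)+\int_\ell^t\|\NN(s)\|_2\,ds\lesssim\epsilon_1R\,\ell^{-1/2}.
\end{align*}
This is~\eqref{localization}.

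\section{Energy estimates}\label{secenergy}

The bound~\eqref{energy} is the standard one for symmetric hyperbolic systems. Apply $\jb D^N$ to the equation and take the scalar product with $\jb D^NU$, after the usual mollification. The operator $L$ contributes nothing. For $j=1,2,3$, the term $S_j(U)\partial_j\jb D^NU$ is integrated by parts, using the symmetry of $S_j$. The remaining terms are bounded by~\eqref{KP}. We obtain
$$
\frac d{dt}\|U\|_{H^N}^2\lesssim\|U\|_{W^{1,\infty}}\|U\|_{H^N}^2 .
$$
Since $\int_1^T\|U\|_{W^{1,\infty}}\leq1$, Gronwall's lemma gives~\eqref{energy}. Proposition~\ref{apriori} is proved.

\section{Global existence and scattering}\label{secscat}

We now prove Theorem~\ref{main}. Let $U$ be the maximal $H^N$ solution, defined on $[1,T^*)$. The norm $\|U\|_X$ is a continuous function of $T<T^*$. By~\eqref{data}, \eqref{decay}, and~\eqref{energy} at the level $N_0$, there is $C_1\geq1$, independent of $N$, with two properties. First, $\|U\|_X\leq C_1\epsilon$ when $T=1$. Second, for $\epsilon\leq\epsilon_1\leq1$,
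$$
\|U\|_X\leq\epsilon_1\quad\Longrightarrow\quad\|U\|_X\leq C_1(\epsilon+\epsilon_1^2).
$$
Take $\epsilon_0=(3C_1)^{-2}$ and $\epsilon_1=3C_1\epsilon$. The bound $3C_1\epsilon$ then improves to $2C_1\epsilon$, so by continuity it holds for all $T<T^*$. Now~\eqref{energy} at the level $N$ gives $\|U(t)\|_{H^N}\lesssim\epsilon$, and hence $T^*=\infty$. Moreover,
$$
\|U(t)\|_3\leq\|U(t)\|_2^{1/3}\|U(t)\|_4^{2/3}\lesssim\epsilon\,t^{-1/2}.
$$
By~\eqref{A}, the same bounds hold for $(u,An,E,AB)$. Uniqueness is part of the local theory.

As for scattering, $e^{tL}$ is unitary on $H^{N-1}$, and~\eqref{KP} gives
$$
\int_1^\infty\big\|\partial_t(e^{-tL}U)\big\|_{H^{N-1}}dt=\int_1^\infty\|\NN\|_{H^{N-1}}dt\lesssim\int_1^\infty\|U\|_{W^{1,\infty}}\|U\|_{H^N}dt\lesssim\epsilon^2 .
$$
So $e^{-tL}U(t)$ has a limit $U_+$ in $H^{N-1}$, and $\|U(t)-e^{tL}U_+\|_{H^{N-1}}\to0$. The relations~\eqref{constraints} are preserved by $e^{tL}$ and by limits. Hence $e^{tL}U_+$ satisfies them, and its components solve~\eqref{linear}. This completes the proof of Theorem~\ref{main}. \qed

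\section{Appendix: analytical tools}

\subsection{Product laws}

We use the inequalities of Kato and Ponce~\cite{KP}: for $k\geq1$,
\begin{equation}\label{KP}
\begin{split}
\|fg\|_{H^k}&\lesssim\|f\|_\infty\|g\|_{H^k}+\|f\|_{H^k}\|g\|_\infty,\\
\|[\jb D^k,f]g\|_2&\lesssim\|\nabla f\|_\infty\|g\|_{H^{k-1}}+\|f\|_{H^k}\|g\|_\infty .
\end{split}
\end{equation}

\subsection{Dispersive and Strichartz estimates}

Let $\Lambda$ be one of the $\Lambda_\sigma$, and set $S(t)=e^{it\Lambda}\jb D^{-4}$. We quote the classical dispersive estimate for the Klein-Gordon equation in $\RR^3$ (see~\cite{GV}), with more derivatives than necessary:
\begin{equation}\label{dispersive}
\|S(t)F\|_\infty\lesssim\jb t^{-3/2}\|F\|_1 .
\end{equation}
It implies
\begin{equation}\label{strichartz}
\|S(t)F\|_4\lesssim\jb t^{-3/4}\|F\|_{4/3},\qquad\|S(t)F\|_{L^2_tL^\infty_x}\lesssim\|F\|_2 .
\end{equation}
The first bound follows by interpolation with $L^2$. The second follows from the $TT^*$ argument and Young's inequality, because $S(t)S(s)^*$ maps $L^1$ to $L^\infty$ with norm $O(\jb{t-s}^{-3/2})$.

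\begin{lem}\label{lin}
For $1<p<4/3$,
\begin{equation}\label{Lp}
\sup_{t\geq0}\jb t^{3/4}\|e^{it\Lambda}F\|_4+\int_0^\infty\|e^{it\Lambda}F\|_{W^{1,\infty}}\,dt\lesssim\|F\|_{W^{5,p}}.
\end{equation}
Consequently the estimates~\eqref{linY} hold.
\end{lem}

\begin{proof}
The $L^4$ bound follows from~\eqref{strichartz} and the embedding $W^{5,p}\subset W^{4,4/3}$. For the other bound, it suffices to show that $\int_0^\infty\|S(t)G\|_\infty\,dt\lesssim1$ when $\|G\|_p=1$. Given $\tau\in\{1,2,4,\dots\}$, write $G=G_1+G_2$, where $G_1$ is the restriction of $G$ to the set $\{|G|>\tau^{-2/p}\}$. Then $\|G_1\|_1\leq\tau^{2-2/p}$ and $\|G_2\|_2\leq\tau^{1-2/p}$. Applying~\eqref{dispersive} to $G_1$ and~\eqref{strichartz} to $G_2$,
$$
\int_{\tau-1}^{2\tau-1}\|S(t)G\|_\infty\,dt\lesssim\tau^{-1/2}\|G_1\|_1+\tau^{1/2}\|G_2\|_2\lesssim\tau^{\frac32-\frac2p}.
$$
Since $p<4/3$, this can be summed over $\tau$, which proves~\eqref{Lp}.

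The estimates~\eqref{linY} follow from~\eqref{Lp}, the boundedness of $\Pi_\sigma$ on $W^{5,p}$, Minkowski's inequality, and the elementary bounds
$$
\int_1^\infty s^{-1-\delta/4}\,ds\lesssim1,\qquad\int_1^t\jb{t-s}^{-3/4}s^{-1-\delta/4}\,ds\lesssim t^{-3/4}.
$$
\end{proof}

\subsection{Boundedness of the bilinear multipliers}

\begin{lem}\label{holder}
If $m$ satisfies~\eqref{symbol}, and $r,r_1,r_2\in(1,\infty)$ satisfy $\frac1r=\frac1{r_1}+\frac1{r_2}$, then
$$
\|T_m(V,W)\|_{W^{5,r}}\lesssim R^C\|V\|_{r_1}\|W\|_{r_2}.
$$
\end{lem}

\begin{proof}
We have
$$
\jb D^5T_m(V,W)(x)=\iint K(y,z)\big[V(x-y),W(x-z)\big]\,dy\,dz,
$$
where $\widehat K(\eta,\zeta)=\jb{\eta+\zeta}^5\,m(\eta+\zeta,\eta)\,\mathsf n(\zeta)$. The Cauchy-Schwarz inequality and~\eqref{symbol} give $\|K\|_{L^1(\RR^6)}\lesssim\|\widehat K\|_{H^4(\RR^6)}\lesssim R^C$. The result follows from the inequalities of Minkowski and H\"older.
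\end{proof}

\end{document}
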